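\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathcal T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{A combinatorial version of Thurston's spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set of curves on a closed surface of genus $g\geq 2$ is the set of systoles of some Riemannian metric if and only if no $n$ of its curves can be cut up and reassembled into $n$ other essential loops. This solves, in variable curvature, the characterization problem that Thurston raised along with his spine. The same criterion defines a cocompact simplicial complex that is equivariantly homotopy equivalent to Teichm\"uller space. It also defines a finite chain complex, generated by filling sets of curves, that computes the rational cohomology of moduli space. Neither definition involves a metric or a marked point.
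\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. A \emph{curve} is the isotopy class of an essential simple closed curve in $S$. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive, and a set of curves \emph{fills} if every curve crosses one of its members. The \emph{systoles} of a Riemannian metric on $S$ are the classes of its shortest essential loops, which are always simple. We write $\T_g$ and $\M_g$ for Teichm\"uller space and moduli space, and $\Gamma_g\subset\Gamma_g^\pm$ for the mapping class group and its extension by the orientation-reversing classes.

When a surface has a puncture, its moduli space has a combinatorial model whose cells are the filling systems of disjoint arcs \cite{Harer,Penner}. Thurston proposed to get such a model for closed surfaces from the set $\X_g\subset\T_g$ of hyperbolic metrics whose systoles fill \cite{Thurston}. He pointed out that its applications would be limited as long as there was no combinatorial characterization of the sets of curves that occur as systoles. Most later work concerns the topology and the size of $\X_g$. Thurston's retraction was questioned in \cite{Ji}. Fortier Bourque showed that the dimension of $\X_g$ can exceed the virtual cohomological dimension $4g-5$ of $\Gamma_g$ \cite{FB}, and Mathieu showed that its codimension can be $o(g)$ \cite{Mathieu}. A further retraction to dimension $4g-5$ is announced in \cite{Irmer}. The filling sets of hyperbolic systoles have been listed in genus two \cite{ACIS}. Cocompact models for proper actions of $\Gamma_g$ exist in every genus \cite{JiWolpert,Mislin}, but they do not come with a description of their cells in terms of curves.

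In this paper we solve the characterization problem when the curvature is allowed to vary, and we use the solution to build combinatorial models in every genus.

A \emph{drawing} of a finite set of curves $\sigma$ is a choice of smooth simple representatives that are transverse, pairwise in minimal position, and without triple points. We regard it as a graph whose vertices are the crossings, adding one vertex on each curve that meets no other. Closed walks in this graph are taken up to starting point and direction. We call a non-empty finite set $\sigma$ \emph{tight} if the following holds in a drawing of $\sigma$.
\begin{quote}
If $\alpha_1,\ldots,\alpha_n$ are curves of the drawing, with repetitions allowed, and $\beta_1,\ldots,\beta_n$ are essential closed walks that together use no edge more often than the $\alpha_j$ do, then the $\beta_j$ are the $\alpha_j$ in some order.
\end{quote}
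For example, four curves that pairwise cross once draw the graph of an octahedron. The curves are four of its triangles, and the other four triangles also use every edge once. If these are all essential in $S$, then the set is not tight.

\begin{thm}\label{thm:systoles}
A set of curves in $S$ is the set of systoles of some smooth Riemannian metric if and only if it is tight. Tightness does not depend on the drawing, and it can be decided in polynomial time.
\end{thm}

Systoles need not fill, but we can always fill the surface by choosing, for every curve $c$, the shortest curves that cross $c$. Define a \emph{transversal system} to be a map $\tau$ that assigns to each curve $c$ a non-empty set $\tau(c)$ of curves crossing $c$, in such a way that $\bigcup_c\tau(c)$ is finite. We call $\tau$ \emph{tight} if the following holds in a drawing of this union.
\begin{quote}
For $1\leq j\leq n$, let $\alpha_j\in\tau(c_j)$ and let $\beta_j$ be a closed walk homotopic to a curve that crosses $c_j$. If the $\beta_j$ together use no edge more often than the $\alpha_j$ do, then each $\beta_j$ is a curve of the drawing and belongs to $\tau(c_j)$.
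\end{quote}
Let $\calP_g$ be the set of tight transversal systems, where $\tau\leq\tau'$ if $\tau(c)\subset\tau'(c)$ for every $c$. We identify a poset with the simplicial complex of its chains.

\begin{thm}\label{thm:model}
The group $\Gamma_g^\pm$ acts on $\calP_g$ with finite stabilizers and finitely many orbits of simplices, and the fixed set of every finite subgroup is contractible. In particular, $\calP_g$ is equivariantly homotopy equivalent to $\T_g$.
\end{thm}

To compute cohomology, the filling sets of systoles are enough. Let $V_n$ be the rational vector space generated by the $\Gamma_g$-orbits of ordered tight filling sets $[\alpha_1,\ldots,\alpha_n]$, where reordering the curves multiplies a generator by the sign of the permutation. Put
\[
\partial[\alpha_1,\ldots,\alpha_n]=\sum_{j=1}^n(-1)^{j-1}[\alpha_1,\ldots,\widehat{\alpha_j},\ldots,\alpha_n],
\]
where the terms that do not fill are zero.

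\begin{thm}\label{thm:cohomology}
The chain complex $(V_*,\partial)$ has finite total dimension, and for every $n$ we have
\[
H_n(V_*)\cong H^{6g-5-n}(\M_g;\QQ).
\]
\end{thm}

Behind this statement is the fact that the tight sets form a contractible simplicial complex whose non-filling part is homotopy equivalent to the curve complex. It thus plays for closed surfaces the role that the arc complex plays for punctured ones in \cite{Harer,Broaddus}.

These results do not characterize the systoles of \emph{hyperbolic} metrics, and they do not decide whether $\X_g$ is a spine. The complex $\calP_g$ is a model for $\T_g$ and not a subset of it, and we make no attempt to minimize its dimension.

The proofs rest on convexity. Once the curvature is free, the lengths of any finite set of curves range over a convex polyhedral cone, so that the conditions saying which curves are shortest become linear. One can then argue as in the reduction theories of Voronoi and Minkowski for quadratic forms (see \cite{Ash}). Convexity is used in a similar way for the complex of cycles in \cite{BBM}, and a reduction theory by successive shortest hyperbolic geodesics appears in \cite{Maskit}.

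The closest earlier results are the following. Sanki and Gadgil \cite{SankiGadgil} proved that a fat graph is the graph of systoles of a hyperbolic surface with no complementary disk if and only if its edges can be given suitable lengths. The genus is not prescribed there, and the systoles never fill. They also used counting obstructions like the octahedron above. Neumann-Coto \cite{NeumannCoto} proved that every drawing consists of shortest representatives for some metric, and we use his method for turning edge lengths into metrics. Mart\'inez-Granado and D.~Thurston \cite{MGT} recently identified the length spectra of length pseudometrics on $S$ with geodesic currents, which is a related convexity statement. We will not need currents.

\section{Lengths on drawings}\label{sec:drawings}

This section shows how to pass from a Riemannian metric to edge lengths on an arbitrary drawing, and back.

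We start by comparing different drawings of the same curves. A \emph{triangle move} pushes one side of an embedded triangular face across the opposite vertex. Results like the next lemma are well known \cite{HassScott,GraafSchrijver}, and we give a proof of the version that we need.

\begin{lem}\label{lem:moves}
Any two drawings $D$ and $D'$ of the same set of curves are related by isotopies and triangle moves.
\end{lem}

\begin{proof}
Put $D$ in general position with respect to $D'$. Suppose that $R$ is a bigon or an annulus with one side $a$ in $D$ and the other side $a'$ in $D'$. Suppose also that the rest of $D\cup D'$ meets $R$ in arcs from $a$ to $a'$, and that any two lifts of these arcs to the universal cover of $R$ meet at most once. We claim that all crossings can be removed from the interior of $R$ by triangle moves of $D\cup D'$ that push $a$ into $R$.

It suffices to find a triangular face in $R$ with a side on $a$ whenever there is such a crossing. Work in the universal cover of $R$ and orient the arcs away from $a$. If an arc $b$ has a crossing and $b'$ is the first arc that it meets, then $b$ and $b'$ bound a triangle with base on $a$ whose side on $b$ is not crossed. Take a triangle of this kind which is minimal for inclusion. If its side on $b'$ is crossed, consider the first arc $b''$ that crosses it. This arc can only leave the triangle through the base, so $b'$ and $b''$ bound a smaller triangle of the same kind, a contradiction. Thus neither side is crossed, no arc starts on the base, and the triangle is a face. It embeds in $R$ because the arcs are simple. This proves the claim. Each move used here changes $D$ by an isotopy or by a triangle move, and does not change $D'$.

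If two curves of $D\cup D'$ are not in minimal position, then they bound a bigon \cite[Proposition 1.7]{Primer}. Choose a bigon $R$ that is minimal for inclusion. It has one side in each drawing. An arc in $R$ with both ends on the same side, or two arcs meeting twice, would give a smaller bigon, so the claim applies. Once $R$ contains no crossings, pushing $a$ across it is an isotopy of $D$ and removes two points from $D\cap D'$. Hence we may assume that all pairs of curves in $D\cup D'$ are in minimal position.

The two representatives $a$ and $a'$ of any one curve are now disjoint and bound an annulus $R$. The claim applies to $R$, because curves in minimal position bound no bigons and their lifts to the universal cover of $S$ meet at most once. We empty $R$ of crossings, push $a$ onto $a'$, and count these two as a single curve from then on. Repeating this for each curve turns $D$ into $D'$.
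\end{proof}

Let $D$ be a drawing with edge set $E$. For a closed walk $\beta$, the vector $\chi_\beta\in\ZZ^E$ records how many times $\beta$ uses each edge, and for $x\in\RR^E$ we write $x(\beta)=x\cdot\chi_\beta$. We say that $\beta$ \emph{turns} at a vertex if it does not go straight on along the same curve. In particular, backtracking is a turn. Let $t(\beta)$ be the number of turns. A closed walk without turns is an iterate of a curve of $D$.

Given a Riemannian metric $m$ and a loop $\gamma$, let $\ell_m(\gamma)$ be the infimum of the lengths in the free homotopy class of $\gamma$. A \emph{calibration} of $m$ on $D$ is a vector $x\in(0,\infty)^E$ for which there is some $\delta>0$ such that
\begin{equation}\label{eq:calibration}
x(\alpha)=\ell_m(\alpha)\qquad\text{and}\qquad x(\beta)\geq\ell_m(\beta)+\delta\,t(\beta)
\end{equation}
for every curve $\alpha$ of $D$ and every closed walk $\beta$. This definition also makes sense if $D$ has multiple points, which we allow during the next proof.

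\begin{prop}\label{prop:calibration}
Every Riemannian metric has a calibration on every drawing.
\end{prop}

\begin{proof}
Represent each curve by a shortest geodesic for $m$. These geodesics are simple, transverse and pairwise in minimal position \cite{FHS}, but they may have multiple points. Give each edge its length in $m$. A closed walk can be shortened by cutting its corners in small disjoint disks around the vertices. There are only finitely many different corners, so each turn saves at least a fixed $\delta>0$. We thus have a calibration on this particular configuration. We now show that calibrations survive two operations.

The first operation splits a multiple point $v$. Replace the strands through $v$ by pairwise crossing chords of a Euclidean disk, in general position. Let $x$ and $\delta$ satisfy \eqref{eq:calibration} before the splitting, and scale the disk so that its diameter $\eps$ is less than $\delta$ and less than every entry of $x$. Use Euclidean lengths inside the disk. If the chord that replaces a strand has length $\lambda$, remove $\lambda/2$ from both half-edges of this strand at $v$. Every curve then keeps its length.

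By cutting corners as above, there is some $\delta_1>0$ such that a path in the union of the chords with $k$ turns has length at least $\delta_1k$ plus the distance between its endpoints. This gives \eqref{eq:calibration} for closed walks that stay in the disk. Any other closed walk $\beta'$ in the new graph projects to a homotopic walk $\beta$ in the old one. Consider a passage of $\beta'$ through the disk with $k$ turns. If it joins the two ends of a chord, then it is longer than the corresponding part of $\beta$ by at least $\delta_1k$. If not, then it is longer by at least $\delta_1k-\eps$, and $\beta$ has a turn at $v$, which contributes $\delta>\eps$ to \eqref{eq:calibration}. The new lengths are therefore a calibration, with constant $\min(\delta,\delta_1)$.

The second operation collapses a triangular face $PQR$ to a triple point. The lengths of the three sides satisfy the triangle inequalities. Indeed, replacing one side by the other two in the curve that contains it gives a homotopic walk, which cannot be shorter. So there are numbers $r_P,r_Q,r_R\geq0$ such that the sides have lengths $r_P+r_Q$, $r_Q+r_R$ and $r_R+r_P$. Add $r_P$ to both half-edges that leave the triangle at $P$, and do the same at $Q$ and $R$. Again every curve keeps its length. A closed walk in the new graph lifts to a homotopic walk in the old one, where we use a side of the triangle whenever the walk enters and leaves at different corners. The lift is no longer than the walk and has at least as many turns, so \eqref{eq:calibration} still holds.

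Splitting all the multiple points gives a calibration on one drawing. A triangle move is a collapse followed by a splitting, so Lemma~\ref{lem:moves} gives a calibration on every drawing.
\end{proof}

In the other direction, we use the construction from \cite[Lemmas 1.2 and 1.3]{NeumannCoto}.

\begin{lem}\label{lem:metric}
Let $D$ be a drawing, let $x\in(0,\infty)^E$, and let $T,\eta>0$. There is a smooth Riemannian metric in which each curve $\alpha$ of $D$ has length $x(\alpha)$, and which has the following property. Every essential loop $\gamma$ of length $|\gamma|\leq T$ is homotopic to a closed walk $\beta$ with $x(\beta)<|\gamma|+\eta$, and moreover $x(\beta)\leq|\gamma|$ if $\beta$ is a curve of $D$.
\end{lem}

\begin{proof}
Let $\mu$ be the smallest entry of $x$ and let $0<w<\mu$. Build a regular neighborhood $N$ of $D$ from a Euclidean square of side $w$ for each vertex and a Euclidean rectangle of width $w$ and length $x_e-w$ for each edge $e$, with $D$ running along the center lines. Extend this flat metric to a smooth metric $m_0$ on $S$. Let $N'$ be the concentric neighborhood of half the width. Multiply lengths by a smooth function $\rho\geq1$ that is equal to $1$ on $D$ and to a large constant $K$ outside $N'$.

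An essential loop that misses $N'$ has length at least $K$ times the systole length of $m_0$. A loop that meets $N'$ and leaves $N$ has length at least $Kw/4$. So if $K$ is large enough, then every essential loop $\gamma$ with $|\gamma|\leq T$ lies in $N$. It is homotopic in $N$ to a closed walk $\beta$ without backtracking, and it crosses the rectangle of each edge $e$ at least $\chi_\beta(e)$ times. Hence
\[
|\gamma|\geq(1-w/\mu)\,x(\beta),
\]
which gives $x(\beta)<|\gamma|+\eta$ if $w$ was chosen small enough in terms of $\mu$, $T$ and $\eta$. Finally, the flat metric on $N$ is locally CAT(0) and the curves of $D$ are local geodesics for it, so they minimize length in their homotopy classes in $N$. Since $\rho\geq1$, this proves the last assertion.
\end{proof}

Recall Dickson's lemma: a subset of $\ZZ^E$ that is bounded below has finitely many minimal elements for the coordinatewise order, and each of its elements lies above one of them. We can now justify the convexity mentioned in the introduction.

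\begin{cor}
For every finite set of curves $\sigma$, the vectors $(\ell_m(\alpha))_{\alpha\in\sigma}$, where $m$ ranges over all Riemannian metrics, form an open convex rational polyhedral cone in $\RR^\sigma$.
\end{cor}

\begin{proof}
Fix a drawing. Let $C$ be the set of positive vectors $x$ such that $x(\beta)>x(\alpha)$ whenever $\beta\neq\alpha$ is a closed walk homotopic to a curve $\alpha$ of the drawing. By Dickson's lemma, finitely many of these inequalities define $C$, and each $x\in C$ satisfies all of them with a uniform gap. Every calibration lies in $C$. Conversely, Lemma~\ref{lem:metric} turns each $x\in C$ into a metric with $\ell_m(\alpha)=x(\alpha)$ for all $\alpha\in\sigma$. Our set is thus the image of $C$ under the surjective linear map $x\mapsto(x(\alpha))_{\alpha\in\sigma}$.
\end{proof}

\section{Shortest curves}\label{sec:shortest}

We will treat systoles and shortest transversals at the same time. Let $\calA=(A_i)_{i\in I}$ be a family of sets of curves, and assume that some finite set of curves meets every $A_i$. The two examples to keep in mind are the family whose only member is the set of all curves, and the family indexed by curves $c$ in which $A_c$ is the set of curves crossing $c$. In the second example, any finite filling set meets every $A_c$.

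A \emph{selection} $\tau$ assigns a non-empty subset $\tau(i)\subset A_i$ to each $i\in I$, in such a way that its \emph{support} $\bigcup_i\tau(i)$ is finite. Fix a drawing $D$ of the support. An \emph{exchange} is a triple $(i,\alpha,\beta)$ where $\alpha\in\tau(i)$ and $\beta$ is a closed walk in $D$ homotopic to a curve in $A_i$. The exchange is \emph{trivial} if $\beta$ is itself a curve of $D$ and belongs to $\tau(i)$. We say that $\tau$ is \emph{tight} in $D$ if every finite list of exchanges $(i_j,\alpha_j,\beta_j)$ with
\begin{equation}\label{eq:capacity}
\sum_j\chi_{\beta_j}\leq\sum_j\chi_{\alpha_j}
\end{equation}
consists of trivial exchanges. Different curves of $D$ have no edge in common. So if a list of trivial exchanges satisfies \eqref{eq:capacity}, then the $\beta_j$ are a permutation of the $\alpha_j$ and equality holds.

Let $\Lambda$ be the set of all finite sums $\ell=\ell_{m_1}+\cdots+\ell_{m_k}$ with $k\geq1$, regarded as functions on free homotopy classes of loops. This is a convex cone on which $\Gamma_g^\pm$ acts. For $\ell\in\Lambda$, let $\tau_\ell(i)$ be the set of curves that minimize $\ell$ in $A_i$. Only finitely many curves have $\ell$ below any given bound, so our assumption on $\calA$ ensures that $\tau_\ell$ is a selection.

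\begin{prop}\label{prop:criterion}
The following are equivalent for a selection $\tau$:
\begin{enumerate}[\rm(a)]
\item $\tau=\tau_{\ell_m}$ for some smooth Riemannian metric $m$;
\item $\tau=\tau_\ell$ for some $\ell\in\Lambda$;
\item $\tau$ is tight in every drawing of its support;
\item $\tau$ is tight in some drawing of its support.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (a) implies (b) and (c) implies (d).

Assume (b), write $\ell=\ell_{m_1}+\cdots+\ell_{m_k}$, and let $D$ be any drawing of the support. By Proposition~\ref{prop:calibration}, each of these metrics has a calibration on $D$. Let $x$ be their sum. If a list of exchanges satisfies \eqref{eq:capacity}, then
\[
\sum_j\ell(\alpha_j)=\sum_jx(\alpha_j)\geq\sum_jx(\beta_j)\geq\sum_j\ell(\beta_j)\geq\sum_j\ell(\alpha_j).
\]
The last two inequalities hold term by term and must be equalities. So $\beta_j$ has no turn, and its class belongs to $\tau(i_j)$. A proper iterate of a curve is not homotopic to a curve, hence each exchange is trivial. This proves (c).

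Assume now that $\tau$ is tight in a drawing $D$. Let $U$ be the set of vectors $\chi_\beta-\chi_\alpha$ that come from non-trivial exchanges, and let $W$ be the set of those that come from trivial ones. The set $W$ is finite and $W=-W$. The set $U$ is bounded below, so its set $U_0$ of minimal elements is finite. We claim that there is a vector $x$ with positive entries such that $x\cdot u>0$ for all $u\in U_0$ and $x\cdot w=0$ for all $w\in W$.

If not, Farkas's lemma gives a relation
\[
\sum_{u\in U_0}p_uu+\sum_{w\in W}q_ww+r=0,
\]
where the numbers $p_u$ and $q_w$ and the entries of the vector $r$ are non-negative, and the $p_u$ and $r$ are not all zero. The system is rational, so we can take all of them to be integers. The relation then describes a list of exchanges that satisfies \eqref{eq:capacity}, with $r$ the difference between the two sides. By tightness all these exchanges are trivial, so every $p_u$ is zero and $r=0$. This contradiction proves the claim.

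Since $x$ is positive and $U_0$ is finite, there is some $\eta>0$ such that $x(\beta)\geq x(\alpha)+\eta$ for every non-trivial exchange. Apply Lemma~\ref{lem:metric} with this $\eta$ and with $T$ larger than $x(\alpha)$ for every curve $\alpha$ of $D$. In the resulting metric, all the curves of $D$ in $\tau(i)$ have the same length $L_i$. Let $\gamma$ be a loop of length at most $L_i$ whose class lies in $A_i$. It is homotopic to a closed walk $\beta$ with $x(\beta)<L_i+\eta$, so $\beta$ is a curve of $D$ that belongs to $\tau(i)$. The lemma then gives $|\gamma|\geq x(\beta)=L_i$. Therefore $\tau(i)$ is exactly the set of shortest curves in $A_i$, which proves (a).
\end{proof}

For the family $(A_c)$, the tight selections are by definition the elements of $\calP_g$. These are thus the systems of shortest transversals of Riemannian metrics. The other family gives our first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:systoles}]
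Let $\calA$ consist of the set of all curves, so that a selection is a non-empty finite set $\sigma$. The definition of tightness in this section only involves walks homotopic to curves, while the one in the introduction involves all essential walks. To see that they agree, note that a closed walk with a repeated vertex splits into two shorter ones. So every essential closed walk $\beta$ contains an essential embedded cycle $\beta'$, with $\chi_{\beta'}\leq\chi_\beta$ and equality only if $\beta'=\beta$. If the $\beta_j$ satisfy \eqref{eq:capacity} and $\sigma$ is tight in the sense of this section, then the $\beta_j'$ are a permutation of the $\alpha_j$, which forces $\beta_j=\beta_j'$. The converse is immediate. The characterization and its independence of the drawing now follow from Proposition~\ref{prop:criterion}.

For the algorithm, we take as input a triangulation of $S$ that contains the drawing $D$. By the proof of Proposition~\ref{prop:criterion}, the set $\sigma$ is tight if and only if there are positive edge lengths $x$ for which all curves of $D$ have the same length $L$ and all other essential embedded cycles are longer.

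Let $D^*$ be the embedded graph obtained by replacing each crossing with a small $4$-cycle whose sides have length $1$. Going straight through a crossing now costs $2$ and turning costs $1$. Give the old edges variable lengths $z_e\geq1$. Consider the linear conditions that every curve of $D$ has length $L$ in $D^*$ and that every essential cycle of $D^*$ has length at least $L$. Let $x_e$ be $z_e$ plus the number of ends of $e$ that lie at crossings. The shortest lift to $D^*$ of a closed walk $\beta$ without backtracking has length $x(\beta)-t(\beta)$. So a solution $z$ gives lengths $x$ as above. Conversely, any sufficiently large multiple of such an $x$ gives a solution $z$, since $D^*$ has finitely many embedded cycles.

A violated inequality, if there is one, can be found in polynomial time by computing a shortest essential cycle in $D^*$ \cite{Thomassen,EricksonHarPeled}. The ellipsoid method \cite{GLS} therefore decides in polynomial time whether the system has a solution.
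\end{proof}

\section{Contractibility}\label{sec:contractible}

We keep the notation of the previous section and assume further that $\Gamma_g^\pm$ acts on $I$ with $A_{hi}=hA_i$, as it does in both examples. Let $P(\calA)$ be the set of tight selections, where $\tau\leq\tau'$ if $\tau(i)\subset\tau'(i)$ for all $i$.

\begin{prop}\label{prop:contractible}
For every finite subgroup $H$ of $\Gamma_g^\pm$, the fixed set $P(\calA)^H$ is non-empty and contractible.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:criterion}, the elements of $P(\calA)$ are exactly the selections $\tau_\ell$ with $\ell\in\Lambda$. Summing any $\ell$ over $H$ shows that $\Lambda^H$ is non-empty, hence so is $P(\calA)^H$. If $\tau_\ell$ is fixed by $H$, then all the functions $h\ell$ with $h\in H$ define this same selection, and so does their sum. Thus $P(\calA)^H=\{\tau_\ell:\ell\in\Lambda^H\}$.

Take $\ell_1,\ldots,\ell_k\in\Lambda^H$. Let $\Delta$ be the simplex of probability vectors in $\RR^k$. For $s\in\Delta$, put $\ell^s=\sum_js_j\ell_j$ and $\tau^s=\tau_{\ell^s}$. Every finite subset of $P(\calA)^H$ is contained in a subposet of the form $P_\Delta=\{\tau^s:s\in\Delta\}$, so it is enough to show that $P_\Delta$ is contractible.

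Let $T$ be an upper bound for all the $\ell_j$ on a finite set of curves that meets every $A_i$. A curve $\alpha$ in the support of some $\tau^s$ has $\ell^s(\alpha)\leq T$, hence $\ell_j(\alpha)\leq T$ for some $j$. So all these supports lie in one finite set $\sigma$. Cut $\Delta$ into convex cells along the hyperplanes $\ell^s(\alpha)=\ell^s(\beta)$ with $\alpha,\beta\in\sigma$. The selection $\tau^s$ is constant on the relative interior of each cell, and it can only increase when we pass to a face. This defines an order-preserving surjection $f$ from the set of cells, ordered by reverse inclusion, onto $P_\Delta$.

For $\tau\in P_\Delta$, the cells $e$ with $f(e)\geq\tau$ form a subdivision of the set
\[
\{s\in\Delta:\ \ell^s(\alpha)\leq\ell^s(\beta)\text{ for all }i\in I,\ \alpha\in\tau(i),\ \beta\in A_i\}.
\]
This set is non-empty and convex. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, the map $f$ is a homotopy equivalence. Hence $P_\Delta$ is homotopy equivalent to $\Delta$.
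\end{proof}

\section{Finiteness and the two models}\label{sec:models}

We will use two standard facts. First, a finite filling set has finite stabilizer in $\Gamma_g^\pm$, because the sum of its hyperbolic lengths is a proper function on $\T_g$. Second, for each $k$ there are only finitely many $\Gamma_g$-orbits of sets of curves that pairwise intersect at most $k$ times. Indeed, such sets have bounded cardinality \cite{JMM}, so their drawings have a bounded number of vertices.

What remains to be proved for Theorem~\ref{thm:model} is a bound on intersection numbers between shortest transversals. The value of the constant is unimportant.

\begin{lem}\label{lem:intersection}
Let $m$ be a Riemannian metric and let $c$ and $d$ be curves. If $\alpha$ is a shortest curve crossing $c$ and $\beta$ is a shortest curve crossing $d$, then $i(\alpha,\beta)\leq256$.
\end{lem}

\begin{proof}
Let $\pi_1(S)$ act on the tree dual to the lifts of $d$. A loop can be homotoped off $d$ if and only if it is elliptic, that is, if it fixes a vertex of this tree. We will use Serre's lemma \cite[I.6.5]{Serre}: if finitely many elements and their pairwise products are all elliptic, then these elements have a common fixed vertex.

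We first show that every loop shorter than $\ell_m(\beta)$ is elliptic. Let $\gamma$ be a shortest loop that is not elliptic. It is a closed geodesic and is not a proper iterate. If it crosses itself, write $\gamma=uv$ with $u$ and $v$ based at the crossing. The loops $u$ and $v^{-1}$ are shorter than $\gamma$, and so is $uv^{-1}$ after rounding its corners. All three are elliptic, so Serre's lemma makes $\gamma$ elliptic, a contradiction. Thus $\gamma$ is simple and its length is $\ell_m(\beta)$. It follows that a loop of length at most $\ell_m(\beta)$ with a corner is also elliptic. The same statements hold for $\alpha$ and the tree dual to $c$.

Represent $\alpha$ and $\beta$ by simple shortest geodesics, and suppose that they cross more than $256$ times. Divide each of them into four half-open arcs of equal length. Some quarter $a$ of $\alpha$ and some quarter $b$ of $\beta$ have at least $17$ points in common. By the Erd\H{o}s--Szekeres theorem, five of these points $p_1,\ldots,p_5$ appear in the same order along $a$ and along $b$, after reversing $b$ if necessary. For $i<j$, let $a_{ij}\subset a$ and $b_{ij}\subset b$ be the subarcs from $p_i$ to $p_j$.

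Color the pair $(i,j)$ according to whether or not $|a_{ij}|\leq|b_{ij}|$. For each $j$, consider the set of colors of the pairs $(i,j)$ with $i<j$. There are only four possible sets, so two indices $j<k$ have the same one. Hence there is some $i<j$ such that $(i,j)$ and $(j,k)$ have the same color. Exchanging the roles of $\alpha$ and $\beta$ if necessary, we may assume that
\[
|a_{ij}|\leq|b_{ij}|\qquad\text{and}\qquad|a_{jk}|\leq|b_{jk}|.
\]
Write $\beta=b_{ij}b_{jk}b'$, where $b'$ is the remaining arc from $p_k$ to $p_i$. Then $|a_{ik}|\leq|b_{ik}|\leq|b'|$ because $b$ is a quarter of $\beta$. Consider the loops
\[
u_1=b_{ij}a_{ij}^{-1},\qquad u_2=a_{ij}b_{jk}a_{ik}^{-1},\qquad u_3=a_{ik}b'
\]
based at $p_i$. The elements $u_1$, $u_2$, $u_3$, $u_1u_2$, $u_2u_3$ and $u_3u_1$ are freely homotopic to
\[
b_{ij}a_{ij}^{-1},\quad b_{jk}a_{jk}^{-1},\quad a_{ik}b',\quad b_{ik}a_{ik}^{-1},\quad a_{ij}b_{jk}b'\quad\text{and}\quad b_{ij}a_{jk}b'
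\]
respectively. Each of these six loops is obtained from $\beta$ by replacing a subarc with an arc of $\alpha$ that is no longer, and each has a corner. So they are all elliptic in the tree dual to $d$. By Serre's lemma $\beta=u_1u_2u_3$ is elliptic as well, which is absurd since $\beta$ crosses $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The fixed sets of finite subgroups are contractible by Proposition~\ref{prop:contractible}. The support of any $\tau\in\calP_g$ is finite and fills, so the stabilizer of $\tau$ is finite.

By Proposition~\ref{prop:criterion}, $\tau$ is the system of shortest transversals of a Riemannian metric. Lemma~\ref{lem:intersection} then shows that there are finitely many possible supports up to the action of $\Gamma_g$. Furthermore, $\tau$ is determined by its support together with the total preorder on it given by length, since $\tau(c)$ consists of the shortest members of the support that cross $c$. So only finitely many elements of $\calP_g$ have their support inside a given finite set. All the elements of a chain have their support inside that of the largest one, hence there are finitely many orbits of simplices.

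This makes $\calP_g$ a cocompact classifying space for proper actions of $\Gamma_g^\pm$. Teichm\"uller space is also such a classifying space, apart from cocompactness, because the fixed sets of finite subgroups in $\T_g$ are non-empty and convex for the Weil--Petersson metric \cite{Wolpert,JiWolpert}. Any two classifying spaces for proper actions are equivariantly homotopy equivalent.
\end{proof}

We now return to systoles. It is clear from the definition that a non-empty subset of a tight set is tight, so the tight sets are the simplices of a simplicial complex $\K_g$. Let $\K_g^\infty$ be the subcomplex of those that do not fill. Let $\calC_g$ be the curve complex, whose simplices are the sets of pairwise disjoint curves.

\begin{prop}\label{prop:pair}
The complex $\K_g$ is contractible and has finitely many $\Gamma_g$-orbits of simplices. The curve complex $\calC_g$ is contained in $\K_g^\infty$, and this inclusion is a homotopy equivalence.
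\end{prop}

\begin{proof}
The poset of simplices of $\K_g$ is contractible by Proposition~\ref{prop:contractible}. Suppose that two curves of a drawing meet at two different points. These points cut the first curve into arcs $a_1,a_2$ and the second into arcs $b_1,b_2$. The walks $a_1\cup b_1$ and $a_2\cup b_2$ are essential, because lifts of the two curves to the universal cover meet at most once. They show that the set is not tight. So the curves in a tight set pairwise intersect at most once, and there are finitely many orbits.

We claim that if $\sigma$ is tight and a curve $d\notin\sigma$ crosses no member of $\sigma$, then $\sigma\cup\{d\}$ is tight. Draw $d$ disjoint from a drawing $D$ of $\sigma$. Take $n_1$ curves from $\sigma$, $n_2$ copies of $d$, and $n_1+n_2$ essential closed walks that use no edge more often than these curves. At most $n_2$ of the walks lie in $d$, so at least $n_1$ lie in $D$. Since $\sigma$ is tight, any $n_1$ of those are the given curves and leave no room for another walk in $D$. The remaining $n_2$ walks must each go once around $d$, which proves the claim. A single curve is tight, so it follows by induction that $\calC_g\subset\K_g^\infty$.

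For a curve $c$, let $\K(c)\subset\K_g^\infty$ and $\calC(c)\subset\calC_g$ be the subcomplexes spanned by the curves that do not cross $c$. These cover $\K_g^\infty$ and $\calC_g$ respectively. Let $F$ be a non-empty finite set of curves. If $F$ fills, then $\bigcap_{c\in F}\K(c)$ and $\bigcap_{c\in F}\calC(c)$ are both empty. Otherwise, represent $F$ by geodesics in a hyperbolic metric and let $d$ be an essential boundary component of a thin neighborhood of their union. Then $d$ crosses no member of $F$, and a curve that crosses no member of $F$ does not cross $d$. By the claim, both intersections are cones with apex $d$. The inclusion is thus a homotopy equivalence on every finite intersection of members of the two covers, hence it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
We recall two theorems of Harer \cite{Harer} (see also \cite{Broaddus,CFP}). The reduced homology of $\calC_g$ is concentrated in degree $2g-2$, where it is called the Steinberg module $\St_g$. Moreover, there are duality isomorphisms
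\[
H^k(\Gamma_g;\QQ)\cong H_{4g-5-k}(\Gamma_g;\St_g\otimes\QQ).
\]

Let $C_*$ be the rational simplicial chain complex of the pair $(\K_g,\K_g^\infty)$. It is spanned by the tight filling sets, and $V_n$ is the space of coinvariants of $C_{n-1}$. By Proposition~\ref{prop:pair}, the complex $V_*$ has finite total dimension, and the homology of $C_*$ is $\St_g\otimes\QQ$ in degree $2g-1$ and zero in all other degrees. Each $C_k$ is a sum of modules induced from finite subgroups, so it is projective over $\QQ\Gamma_g$. Therefore $C_*$ is chain homotopy equivalent to a projective resolution of $\St_g\otimes\QQ$ shifted up by $2g-1$. We obtain
\[
H_n(V_*)\cong H_{n-2g}(\Gamma_g;\St_g\otimes\QQ)\cong H^{6g-5-n}(\Gamma_g;\QQ)\cong H^{6g-5-n}(\M_g;\QQ).\qedhere
\]
\end{proof}

If $\Gamma$ is a torsion-free subgroup of finite index in $\Gamma_g$, then the integral chains of $(\K_g,\K_g^\infty)$ form a finite complex of finitely generated free $\ZZ\Gamma$-modules. The same proof shows that this complex computes the cohomology of $\Gamma$ with arbitrary coefficients. Taking Euler characteristics, dividing by the index and using the formula of Harer and Zagier \cite{HarerZagier}, we get
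\[
\sum_{\sigma}\frac{(-1)^{|\sigma|-1}}{|\Stab(\sigma)|}=\frac{B_{2g}}{4g(g-1)},
\]
where $\sigma$ runs over the $\Gamma_g$-orbits of tight filling sets and $B_{2g}$ is the Bernoulli number. This is a combinatorial counterpart of the mass formula for the critical points of the hyperbolic systole \cite{Akrout}.

\end{document}
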